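\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal Approximation by Analytic Nets]{Optimal Approximation of Topological Nets by Analytic Nets}
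\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazebnik showed that the pullback $G$ of a Jordan curve through the critical values of a branched cover can be approximated, together with its vertices, by pullbacks of analytic curves through the critical values of rational maps. We determine the degree this requires. If the cover has degree $d$, then degree $2d-1$ suffices for every accuracy, and this bound is optimal. We also show that the analytic curve can be prescribed. For piecewise analytic $G$ with no local reflection symmetry, the least error in degree $n$ is then asymptotic to $\mathrm{length}(G)\log n/(2\pi n)$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the relation between two classes of planar graphs.

\begin{definition}
Let $f:\Chat\to\Chat$ be an orientation-preserving branched cover of degree $d\geq2$, with critical points $\CP(f)$ and critical values $\CV(f)$. Let $\Sigma\supset\CV(f)$ be a Jordan curve. We call $G=f^{-1}(\Sigma)$ a \emph{topological net} of degree $d$. It is an \emph{analytic net} if $f$ can be taken rational and $\Sigma$ analytic.
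\end{definition}

A net is a connected graph with vertex set $V(G)=\CP(f)$. It has $2d$ faces, and $f$ maps the closure of each homeomorphically onto the closure of a side of $\Sigma$. Eremenko and Gabrielov \cite{EG} used nets to study rational functions with real critical points, and Thurston \cite{Th} proposed them as a description of the shape of a rational map. His combinatorial characterization of generic nets is presented in \cite{KL}.

Distances and lengths on $\Chat$ will be spherical. We write $d_H$ for the Hausdorff metric and $\Nb_\eps(E)$ for the $\eps$-neighborhood of $E$. Our starting point is the following density theorem.

\begin{thm}[{Lazebnik \cite[Theorem A]{La}}]\label{laz}
Given a topological net $G$ and $\eps>0$, some analytic net $r^{-1}(\Gamma)$ satisfies
\begin{equation}\label{approx}
d_H(G,r^{-1}(\Gamma))<\eps\quad\text{and}\quad V(G)\subset\Nb_\eps(\CP(r)).
\end{equation}
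\end{thm}

The proof in \cite{La} rests on Bishop's quasiconformal folding \cite{Bi2}. The degrees of the maps it produces tend to infinity as $\eps\to0$, and the curve $\Gamma$ is drawn after the critical values are known.

\begin{question}
How large must $\deg r$ be in \eqref{approx}? Can $\Gamma$ be chosen in advance, and at what cost in degree?
\end{question}

We begin with the first half of the question.

\begin{definition}
The \emph{approximation degree} $\adeg(G)$ is the least $n\le\infty$ such that, for every $\eps>0$, some analytic net with $\deg r\leq n$ satisfies \eqref{approx}. A non-constant rational map $R$ is \emph{compatible} with $G$ if $R^{-1}(R(G))=G$ and $\CP(R)\subset G$. The identity is always compatible.
\end{definition}

\begin{thmx}\label{A}
For every topological net $G$ of degree $d$,
\begin{equation}\label{formula}
\adeg(G)=\min_{R\ \mathrm{compatible}}\big(\deg R+|V(G)\setminus\CP(R)|\big).
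\end{equation}
In particular, $\adeg(G)\leq|V(G)|+1\leq 2d-1$. Moreover, $\adeg(h(G))=|V(G)|+1$ for an open and dense set of orientation-preserving homeomorphisms $h$ of $\Chat$, in the uniform topology. Thus the bound $2d-1$ is optimal for every $d\geq2$.
\end{thmx}

\begin{rem}\label{homeo}
Two sets are \emph{$\eps$-homeomorphic} if one is carried to the other by a homeomorphism of $\Chat$ moving points less than $\eps$. Bishop, Eremenko and Lazebnik \cite{BEL} proved that every planar Euler graph is $\eps$-homeomorphic to a rational lemniscate. By Theorem \ref{A}, the analogue for nets fails for a typical $4$-valent $G$, since a net homeomorphic to $G$ has degree $d<2d-1$. It becomes true once a small two-sided face is inserted at each vertex (Proposition \ref{bigon}).
\end{rem}

It is the position of the vertices that forces the degree up. If they may move, the degree and the whole topological type of $(f,\Sigma)$ can be kept.

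\begin{thmx}\label{B}
Let $G=f^{-1}(\Sigma)$ be a topological net and $\eps>0$. There are orientation-preserving homeomorphisms $\phi,\psi$ of $\Chat$ such that $r:=\psi\circ f\circ\phi^{-1}$ is rational, $\Gamma:=\psi(\Sigma)$ is analytic, $d_H(G,r^{-1}(\Gamma))<\eps$, and $\phi(F)\supset F\setminus\Nb_\eps(G)$ for every face $F$ of $G$.
\end{thmx}

For the second half of the question we need some more terminology.

\begin{definition}
For an analytic Jordan curve $\Gamma$, let $E_n(G,\Gamma)$ be the infimum of those $\eps$ for which \eqref{approx} holds for some rational $r$ with $\deg r\leq n$ and $\CV(r)\subset\Gamma$. We call $G$ \emph{$\Gamma$-exceptional} if $G=R^{-1}(\Gamma')$, where $R$ is rational, $\CV(R)\subset\Gamma'$, and $\Gamma'$ is either $\Gamma$ or a circle.
\end{definition}

\begin{definition}
A topological net is \emph{regular} if each closed edge lies in an open analytic arc and the edges meet at non-zero angles. An edge $e$ is \emph{symmetric} if, near each of its endpoints, Schwarz reflection in $e$ interchanges the two edges next to $e$.
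\end{definition}

Every analytic net is regular. An edge is not symmetric if, for example, the angles on its two sides differ at one endpoint.

\begin{thmx}\label{C}
Let $\Gamma$ be an analytic Jordan curve and $G$ a regular net of degree $d$. Let $L$ be the length of $G$, and $L_*$ the total length of its non-symmetric edges. Then
\begin{equation}\label{rate}
\frac{L_*}{2\pi}\leq\liminf_{n\to\infty}\frac{nE_n(G,\Gamma)}{\log n}\leq\limsup_{n\to\infty}\frac{nE_n(G,\Gamma)}{\log n}\leq\frac{L}{2\pi}.
\end{equation}
In particular, if no edge is symmetric, then
\[ E_n(G,\Gamma)\sim\frac{L}{2\pi}\,\frac{\log n}{n}. \]
In general, either $G$ is $\Gamma$-exceptional and $E_n(G,\Gamma)=0$ for all $n\geq d$, or the lower limit in \eqref{rate} is positive.
\end{thmx}

\begin{rem}\label{smoothing}
For every $\eps>0$, each topological net is $\eps$-homeomorphic to a regular net with equal angles at each vertex \cite[Theorem 2.2]{BEL}. So Theorem \ref{C} shows that Theorem \ref{laz} holds with any prescribed $\Gamma$. For instance, all critical values of $r$ may be taken in $\R\cup\{\infty\}$. Theorem \ref{C} gives the order of $E_n$ for every regular net, but we do not determine the constant for non-exceptional nets that have a symmetric edge.
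\end{rem}

Among related results, Bishop \cite{Bi1} approximates continua by pullbacks of a segment under polynomials with two finite critical values, and Bishop and Lazebnik \cite{BL} confine the critical values in Runge's theorem to an open set. Rates in Hilbert's lemniscate theorem, where critical values are unconstrained, are studied in \cite{An}.

Here is an outline of the proofs. Theorems \ref{A} and \ref{B} are elementary. Adding a pole of small residue to a rational map creates two critical points and hardly changes the map elsewhere. Conversely, every degeneration in bounded degree happens at finitely many points (the \emph{holes} of \cite{De}), each of which uses up at least one degree. This gives Theorem \ref{A}. For Theorem \ref{B} we magnify a rational map near a regular point and drag the curve into position by point-pushing isotopies.

For the upper bound in Theorem \ref{C} we follow the general plan of \cite{Bi1,La}: we build a model map face by face and then straighten it. Our model sends most of each face conformally into a side of $\Gamma$. Near $G$ it passes between the two boundary values $a$, $b$ through the expression $(a+bB)/(1+B)$, where $B$ is a rapidly varying exponential. Its critical points resemble those of the map $z^m+\delta z$ used in \cite{FJL,La}, and we place the critical values exactly on $\Gamma$. No folding is used. Away from the vertices the dilatation is bounded by a negative power of $n$, so straightening does not affect the constant. For the lower bound we show that $|r'|$ rises and falls by a factor $n^{1-o(1)}$ along most short segments crossing $G$, and we apply the length--area method to $r'$. Two standard facts are recalled in the Appendix.

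\section{Proof of Theorem \ref{A}}

Convergence of compact sets always refers to $d_H$.

\begin{lem}\label{limit}
Let $r_n^{-1}(\Gamma_n)$ be analytic nets. Suppose $r_n\to R$ locally uniformly off a finite set $H$, where $R$ is rational and non-constant, and $\Gamma_n\to Y$, $r_n^{-1}(\Gamma_n)\to K$. If $Y$ or $K$ has more than one point, then $K=R^{-1}(Y)$.
\end{lem}

\begin{proof}
Uniform convergence gives $K\setminus H\subset R^{-1}(Y)$, and Hurwitz's theorem gives $R^{-1}(Y)\setminus H\subset K$. The sets $K$ and $Y$ are connected, so one of them is infinite, and hence both are. Since $R$ is open, neither $K$ nor $R^{-1}(Y)$ has isolated points. These closed sets agree off $H$, so they are equal.
\end{proof}

\begin{prop}\label{upperA}
If $R$ is compatible with $G$ and $H:=V(G)\setminus\CP(R)$, then $\adeg(G)\leq\deg R+|H|$.
\end{prop}

\begin{proof}
After rotations of the domain and range, $H$ and $R(H)$ lie in $\C$. For $t>0$, the map
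\begin{equation}\label{rt}
r_t(z):=R(z)+t^2\sum_{v\in H}\frac1{z-v}
\end{equation}
has degree $\deg R+|H|$, and $r_t\to R$ locally uniformly off $H$ as $t\to0$. For $v\in H$,
\begin{equation}\label{jouk}
\frac{r_t(v+t\xi)-R(v)}{t}\longrightarrow R'(v)\xi+\frac1\xi
\end{equation}
locally uniformly in $\C\setminus\{0\}$. Since $R'(v)\neq0$, two critical points of $r_t$ tend to $v$, and their images tend to $R(v)$. Another $2\deg R-2$ critical points tend to those of $R$, and their images tend to $\CV(R)$. By the Riemann--Hurwitz formula there are no others.

Thus $\CV(r_t)$ accumulates only on the continuum $Y:=R(G)$. By Lemma \ref{curves}, applied in shrinking neighborhoods of $Y$ to $\CV(r_t)$ together with increasingly dense finite subsets of $Y$, there are analytic Jordan curves $\Gamma_t\supset\CV(r_t)$ with $\Gamma_t\to Y$. Lemma \ref{limit} gives $r_t^{-1}(\Gamma_t)\to R^{-1}(Y)=G$. Every vertex is a limit of critical points of $r_t$, so \eqref{approx} holds for small $t$.
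\end{proof}

\begin{prop}\label{lowerA}
Some compatible $R$ satisfies $\deg R+|V(G)\setminus\CP(R)|\leq\adeg(G)$.
\end{prop}

\begin{proof}
Take nets $r_n^{-1}(\Gamma_n)$ of a fixed degree $D\leq\adeg(G)$ satisfying \eqref{approx} with $\eps\to0$. Write $r_n=P_n/Q_n$, with $P_n,Q_n$ binary forms of degree $D$. A change of basis in the span of $P_n,Q_n$ post-composes $r_n$ with a M\"obius map. Moving $\Gamma_n$ by the same map, we change neither the net nor the critical points. So we may take $P_n,Q_n$ orthonormal for a fixed inner product, and assume that $P_n\to P$, $Q_n\to Q$ and $\Gamma_n\to Y$.

Write $P=SP_0$ and $Q=SQ_0$, with $P_0,Q_0$ coprime. Since $P,Q$ are independent, $R:=P_0/Q_0$ is non-constant. The zero set $H$ of $S$ has at most $D-\deg R$ points, and $r_n\to R$ locally uniformly off $H$. Lemma \ref{limit} gives $G=R^{-1}(Y)$.

The critical points of $r_n$ are the zeros of the Wronskian $W(P_n,Q_n)$, a form of degree $2D-2$. These forms converge to $S^2W(P_0,Q_0)\neq0$, so $\CP(r_n)\to\CP(R)\cup H$. Together with \eqref{approx} and $\CP(r_n)\subset r_n^{-1}(\Gamma_n)$, this gives
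\[ V(G)\subset\CP(R)\cup H\subset G. \]
Hence $R$ is compatible and $|V(G)\setminus\CP(R)|\leq D-\deg R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The two propositions give \eqref{formula}. Taking $R=\mathrm{id}$ gives $\adeg(G)\leq|V(G)|+1$. Also $|V(G)|\leq2d-2$, with equality when all critical points are simple.

The set of $h$ with $\adeg(h(G))\leq|V(G)|$ is closed, by the definition of $\adeg$. To see that its complement is dense, it suffices to perturb an arbitrary net so that every compatible map has degree one. By Remark \ref{smoothing}, we may first make the edges smooth and all angles rational multiples of $\pi$. Then we bend one edge at an interior point $z_0$, creating a single corner of angle $\beta\notin\pi\mathbb{Q}$. Call the result $G'$, and let $R$ be compatible with it.

Near a point where $R$ has local degree $m$, the set $G'$ is invariant under a conformal rotation of order $m$. At $z_0$ this forces $m=1$, so $R(G')$ has a corner of angle $\beta$ at $R(z_0)$. If $\deg R\geq2$, there is $z_1\neq z_0$ with $R(z_1)=R(z_0)$, and $G'$ has an angle $\beta/m$ at $z_1$ for some integer $m$. This contradicts the choice of $G'$.
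\end{proof}

We close the section with the stronger approximation promised in Remark \ref{homeo}.

\begin{definition}
Let $G$ be $4$-valent. About each vertex take a Jordan domain of diameter less than $\eps$ meeting $G$ in a cross. Replace the cross by two disjoint arcs with the same four ends, together with a Jordan curve touching each arc once. We call the result an \emph{$\eps$-splitting} of $G$. Collapsing the small new faces gives back a copy of $G$.
\end{definition}

\begin{prop}\label{bigon}
For every $4$-valent net $G$ of degree $d$ and every $\eps>0$, some analytic net of degree $2d-1$ is $\eps$-homeomorphic to an $\eps$-splitting of $G$.
\end{prop}

\begin{proof}
We may assume that $G\subset\C$ has smooth edges, and is a straight cross in a small disc $D_v$ about each vertex $v$. There are two ways to replace each cross by two disjoint arcs. Choose them so that the resulting union $J$ of disjoint smooth curves has the fewest components. By a classical argument, $J$ is a Jordan curve: otherwise, since $G$ is connected, two components meet the same $D_v$, and changing the choice there merges them.

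Take $r_t$ as in \eqref{rt}, with $R=\mathrm{id}$. Let $S_v$ be the segment joining its two critical values $v\pm2t+o(t)$. Redraw $J$ near each $v$ so that each of its two arcs meets $S_v$ only at one endpoint, and does so perpendicularly. Lemma \ref{curves} gives a $C^1$-close analytic curve $\Gamma$ with the same property.

By \eqref{jouk}, $r_t^{-1}(S_v)$ contains a Jordan curve which is close to $|z-v|=t$ and passes through the two critical points. Let $\Delta_v$ be its interior. The map $r_t$ has one pole in each $\Delta_v$ and one outside all of them. By the argument principle, it maps $\Delta_v$ conformally onto $\Chat\setminus S_v$, and $\Chat\setminus\bigcup\overline{\Delta_v}$ conformally onto $\Chat\setminus\bigcup S_v$. So $r_t^{-1}(\Gamma)$ consists of an outer copy of $\Gamma$ and, in each $\overline{\Delta_v}$, a Jordan curve meeting the outer copy at the two critical points. For small $t$, the outer copy is $C^1$-close to $G$ away from the vertices. This proves the claim.
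\end{proof}

\section{Proof of Theorem \ref{B}}

In each face $F$ choose a compact set $K_F\supset F\setminus\Nb_\eps(G)$. Take these sets so large that every disc of radius $\eps/2$ centered on $G$ meets two of them. Choose smooth Jordan domains $U_F\supset K_F$ with $\overline{U_F}\subset F$.

By the Sch\"onflies theorem and Lemma \ref{stoilow}, there are orientation-preserving homeomorphisms $\phi,\psi$ and a rational map $r$ such that $\psi(\Sigma)$ is a circle and
\begin{equation}\label{equiv}
\psi\circ f=r\circ\phi.
\end{equation}
The compact set $\bigcup\overline{U_F}$ is not all of $\Chat$, so a M\"obius map $M$ carries it into any given disc. Replacing $(r,\phi)$ by $(r\circ M,M^{-1}\circ\phi)$, we may assume that $r$ is injective on $\bigcup U_F$ and omits $\CV(r)$ there.

A smooth isotopy $\Psi_t$ of $\Chat$ which starts at the identity and fixes $\CV(r)$ lifts to an isotopy $\Phi_t$, with $\Phi_0=\mathrm{id}$ and $\Psi_t\circ r=r\circ\Phi_t$. Replacing $(\psi,\phi)$ by $(\Psi_1\circ\psi,\Phi_1\circ\phi)$ preserves \eqref{equiv} and keeps $\psi(\Sigma)$ smooth. We do this three times.

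First, consider the tuples $(z_F)\in\Chat^{2d}$ whose images $r(z_F)$ are distinct and are not critical values. They form the complement of a proper algebraic subset, which is dense and connected. Within it, join a tuple with $z_F\in\phi(F)$ to a tuple with $w_F\in U_F$ by a smooth path. The motion of the image points extends to an isotopy fixing $\CV(r)$, whose lift takes $z_F$ to $w_F$. We have now arranged that $w_F\in\phi(F)$.

Second, take an isotopy supported in $\bigcup U_F$ which, for each $F$, stretches a small disc about $w_F$ contained in $\phi(F)$ until it covers $K_F$. Push it forward by the injective map $r|_{\bigcup U_F}$ and extend it by the identity. The lift agrees with the original isotopy on $\bigcup U_F$. We now have $K_F\subset\phi(F)$.

Third, use Lemma \ref{curves} to approximate $\psi(\Sigma)$ in $C^1$ by an analytic curve $\Gamma$ which passes through $\CV(r)$ at the same parameter values. The linear homotopy between these curves, in a chart containing them, is an isotopy. It extends to an isotopy of $\Chat$ fixing $\CV(r)$ and each $r(K_F)$. We now have $\psi(\Sigma)=\Gamma$, and still $K_F\subset\phi(F)$.

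The net $r^{-1}(\Gamma)=\phi(G)$ misses every $K_F$, so it lies in $\Nb_\eps(G)$. It separates any two of the $K_F$, so it meets every disc of radius $\eps/2$ centered on $G$. \qed

\section{An Interpolation with Critical Values on $\Gamma$}\label{interp}

This section contains the model map for a single face.

\begin{notation}
We use the coordinate $\zeta=x+it$, with $x\in\R/2\pi\mathbb{Z}$ and $t\geq0$, for the point $e^{i\zeta}\in\overline{\D}$. The center of the disc is $\zeta=i\infty$. Fix an analytic Jordan curve $\Gamma\subset\C$ and a conformal map $\psi=\psi(\zeta)$ of $\D$ onto a side $\Omega$ of $\Gamma$. It extends conformally across $t=0$. Fix also a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\leq2$. We write $\mu_g:=\bar\partial g/\partial g$.
\end{notation}

\begin{prop}\label{disc}
Fix $C_0$, and let $N$ be sufficiently large. Let $a,b:\R/2\pi\mathbb{Z}\to\C$ and $\theta:\R/2\pi\mathbb{Z}\to\R/2\pi\mathbb{Z}$ be smooth, put $q:=\theta'$, and assume
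\begin{gather}
N^{1/2}\leq q\leq N^{C_0},\qquad |q''|+|a''|+|b''|\leq N^{C_0},\label{h1}\\
|q'|/q+|a'|+|b'|\leq C_0N^{-1/2}q,\label{h2}\\
C_0^{-1}\leq|a-b|\leq C_0,\qquad|a-\psi|\leq|a-b|/100.\label{h3}
\end{gather}
Set $T(x):=\log\big(q|b-a|/|\psi'|\big)(x)$ and $y:=q(x)t$. Then there is a smooth map $g:\overline{\D}\to\Chat$ with the following properties.
\begin{enumerate}
\item $g=(a+be^{i\theta})/(1+e^{i\theta})$ on $t=0$.
\item $g$ has positive Jacobian except at $(1+o(1))\frac1{2\pi}\int q\,dx$ interior points $\zeta_j$. Near each $\zeta_j$ it is holomorphic with a simple critical point, and $g(\zeta_j)\in\Gamma$.
\item Each real $x$ is within $(T(x)+O(1))/q(x)$ of some $\zeta_j$, and $g(\zeta)\in\Omega$ whenever $y\geq T+3$.
\item $\mu_g=0$ where $y\geq2T+2$. Moreover $\mu_g=O(N^{-1/3})$, except possibly where both $y\leq2$ and $a(x)\neq\psi(x)$.
\end{enumerate}
The implied constants depend only on $C_0$ and $\psi$.
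\end{prop}

\begin{proof}
Put $\kappa:=N^{-1/3}$. We regard $a,b,q,\theta,T$ as functions of $\zeta$ depending only on $x$. By the hypotheses,
\[ T\asymp\log N,\qquad e^{-T}=O(N^{-1/2}),\qquad T'=O(N^{-1/2}q),\qquad (1/q)'=O(N^{-1/2}). \]

\emph{Step 1: the conformal part.} Let $u:=(T+1)/q$. Then $u$ and $u'$ are $O(N^{-1/2}\log N)$, and $u''=O(N^{C})$ for some $C$. Let $k$ be holomorphic in $\D$, with $\im k=u$ on the boundary and $\re k=0$ at the center. Splitting the conjugate-function integral at distance $\rho<1/2$ gives
\[ \|\tilde w\|_\infty=O\big(\rho\|w'\|_\infty+\|w\|_\infty\log(1/\rho)\big). \]
Apply this to $w=u$ and $w=u'$, with $\rho=N^{-C-1}$. By the maximum principle, $|k|+|k'|=O(N^{-1/2}\log^2N)$. In particular,
\begin{equation}\label{height}
\im(\zeta-k(\zeta))=t-u(x)+O(tN^{-1/2}\log^2N).
\end{equation}
The map $A(\zeta):=\psi(\zeta-k(\zeta))$ is therefore defined, meromorphic and locally injective on $\overline{\D}$. Where $y\leq2T+2$, it satisfies $A=\psi(x)+O(\kappa)$ and $A'=\psi'(x)+O(\kappa)$.

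Define $B:=e^{i\theta-y}$ and
\[ g_0:=A+\chi(y)(a-A)+\chi(y-2T)\,(b-a)\frac{B}{1+B}. \]
Then $g_0=A$ for $y\geq2T+2$. For $y\leq 2T+2$, \eqref{h2} gives
\begin{equation}\label{dB}
\partial B=iqB+O(\kappa q|B|),\quad\bar\partial B=O(\kappa q|B|),\quad|\nabla y|=q(1+O(\kappa)).
\end{equation}

\emph{Step 2: the zone $y\leq2$.} Here $g_0=m+(1-\chi(y))(A-a)$, where $m:=(a+bB)/(1+B)$. This gives (1). By \eqref{h2} and \eqref{dB},
\[ (1+B)^2\partial m=iq(b-a)B+O(\kappa q),\qquad(1+B)^2\bar\partial m=O(\kappa q). \]
So $m$ has positive Jacobian and $\mu_m=O(\kappa)$. At a point where $B=-1$, this is read in the chart $1/m$, using $a+bB\neq0$.

The second term of $g_0$ vanishes for $y\leq1$. For $1\leq y\leq2$ we have $|\partial m|\geq q|b-a|/15$, while the $\partial$- and $\bar\partial$-derivatives of the second term are at most $q|\psi(x)-a|+O(\kappa q)$ in modulus. By \eqref{h3}, $g_0$ has positive Jacobian in this zone, and $\mu_{g_0}=O(\kappa)$ wherever $a(x)=\psi(x)$.

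\emph{Step 3: the zone $2\leq y\leq2T+2$.} Put $Z:=q(b-a)B/(i\psi'(x))$, so that $|Z|=e^{T-y}$. Then
\begin{equation}\label{dg}
\frac{\partial g_0}{\psi'(x)}=1-\frac{Z}{(1+B)^2}+O\big(\kappa(1+|Z|)\big),\qquad\bar\partial g_0=O\big(\kappa(1+|Z|)\big).
\end{equation}
For $y\leq2T+1$ this follows from \eqref{h2} and \eqref{dB}. For $y\geq2T+1$ it holds because $Z$ and the gradient of the last term of $g_0$ are both $O(e^{-T})$.

Let $\zeta_j=x_j+it_j$ be the solutions of $Z=1$, and put $q_j:=q(x_j)$. The argument of $Z$ depends only on $x$, and has derivative $q(1+O(\kappa))$. Hence there are $(1+O(\kappa))\frac1{2\pi}\int q\,dx$ solutions, and
\[ x_{j+1}-x_j=(2\pi+O(\kappa))/q_j,\qquad t_j=T(x_j)/q_j. \]
This gives the first half of (3). In the coordinate $\xi:=q_j(\zeta-\zeta_j)$ we have $Z=e^{i\xi}(1+O(\kappa))$ for bounded $\xi$. The discs $|\xi|\leq2$ are disjoint and lie in $|y-T|<3$.

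Outside the discs $|\xi|<1$, we claim that $|1-Z(1+B)^{-2}|\geq c(1+|Z|)$ for a constant $c>0$. As $|B|\leq e^{-2}$, this is clear if $|Z|\geq4$ or $|Z|\leq1/4$. Otherwise $B=O(\kappa)$, and the coordinate $\xi$ belonging to the nearest $x_j$ is bounded, with $|\re\xi|\leq4$ and $|\xi|\geq1$. So $|1-e^{i\xi}|$ is bounded below, and the claim follows. By \eqref{dg}, $g_0$ has positive Jacobian and $\mu_{g_0}=O(\kappa)$ outside these discs.

\emph{Step 4: the critical points.} Since $Z(\zeta_j)=1$,
\[ g_0(\zeta_j)=A(\zeta_j)+\frac{i\psi'(x_j)}{q_j}+O\Big(\frac\kappa{q_j}\Big)=\psi\Big(\zeta_j-k(\zeta_j)+\frac i{q_j}\Big)+O\Big(\frac\kappa{q_j}\Big). \]
By \eqref{height} and the choice of $u$, the last argument of $\psi$ has imaginary part $O(\kappa/q_j)$. So some $w_j\in\Gamma$ lies within $O(\kappa/q_j)$ of $g_0(\zeta_j)$. Together with \eqref{dg}, this shows that on $|\xi|\leq2$,
\[ g_0=w_j+\frac{\psi'(x_j)}{q_j}\big(\xi+ie^{i\xi}-i+\mathcal{E}_j(\xi)\big),\qquad\|\mathcal{E}_j\|_{C^1}=O(\kappa). \]
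Define $g$ by replacing $\mathcal{E}_j$ with $(1-\chi(|\xi|))\mathcal{E}_j$ in these discs, and let $g:=g_0$ elsewhere. On $|\xi|\leq1$ the map $g$ is holomorphic. Its only critical point there is $\zeta_j$, which is simple and has image $w_j$. On $1\leq|\xi|\leq2$ the quantity $|1-e^{i\xi}|$ is bounded below, so $g$ has positive Jacobian and $\mu_g=O(\kappa)$. This proves (2) and (4).

\emph{Step 5: the region $y\geq T+3$.} If $y\geq2T+2$, then $t\geq2u$, so $g=A\in\Omega$ by \eqref{height}. If $T+3\leq y\leq2T+2$, then
\[ \im(\zeta-k)\geq(2-o(1))/q,\qquad|g-A|\leq(1+o(1))e^{-3}|\psi'(x)|/q. \]
So $g(\zeta)=\psi(\zeta')$ for a point $\zeta'$ within $1/q$ of $\zeta-k(\zeta)$, and again $g(\zeta)\in\Omega$. This completes (3).
\end{proof}

\section{Proof of Theorem \ref{C}: The Upper Bound}

\begin{notation}\label{setup}
In this section and the next, $G=f^{-1}(\Sigma)$ and $\Gamma$ are as in Theorem \ref{C}. After rotations, both lie in $\C$. Orient $\Gamma$, and let $\Omega_+$ and $\Omega_-$ be its left and right sides. Give the faces of $G$ signs $\pm$ according to the side of $\Sigma$ they cover. Orient each edge so that its positive face $F_+$ is on the left and its negative face $F_-$ is on the right. Fix distinct points $p_+,p_-\in\Gamma$.
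\end{notation}

We first choose conformal maps of the faces whose boundary values never agree.

\begin{lem}\label{nocoin}
There are conformal maps $\phi_F:F\to\Omega_\pm$, where $\pm$ is the sign of $F$, such that $\phi_{F_+}\neq\phi_{F_-}$ at every point of every closed edge, and $|\phi_F(v)-p_\pm|<|p_+-p_-|/300$ at every vertex $v\in\partial F$.
\end{lem}

\begin{proof}
Let $X$ be the preimage under $f$ of a point of $\Sigma\setminus\CV(f)$. Each $\partial F$ contains exactly one point $x_F\in X$, and it is not a vertex. Choose a vertex $v_F\in\partial F$, and require $\phi_F(v_F)=p_\pm$ and $\phi_F(x_F)=p_\mp$. In half-plane coordinates sending these pairs of points to $0,\infty$, the admissible maps are $z\mapsto\lambda z$. As $\lambda\to0$, they tend to $p_\pm$ uniformly away from $x_F$. For small $\lambda$ this gives the claim at the vertices, and on all edges that miss $X$.

Suppose an edge contains $x\in X$, so that $x=x_{F_+}=x_{F_-}$. Use interval notation for positively oriented arcs of $\Gamma$. On the part of the closed edge before $x$ we have $\phi_{F_+}\in[p_+,p_-)$ and $\phi_{F_-}\in[p_-,p_+)$. After $x$ we have $\phi_{F_+}\in(p_-,p_+]$ and $\phi_{F_-}\in(p_+,p_-]$. At $x$ the two values are $p_-$ and $p_+$. In each case they differ.
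\end{proof}

The next lemma controls the straightening map. It needs no information about the dilatation close to the vertices.

\begin{lem}\label{displace}
Fix $C$, and let $N$ be large. Let $\Phi$ be a homeomorphism of $\Chat$ which is conformal outside $E:=\overline{\Nb_\delta(G)}$, where $\delta:=C\log N/N$. Suppose that outside the discs $|z-v|\leq C/N$, $v\in V(G)$, it is quasiconformal with $|\mu_\Phi|\leq CN^{-1/3}$. Then, after post-composition with a M\"obius map, $|\Phi(z)-z|=O(1/N)$ on $\C$.
\end{lem}

\begin{proof}
Let $\mu$ equal $\mu_\Phi$ outside the discs and $0$ inside. Fix $p=4$ and $p'=4/3$. Let $\Psi$ be the principal solution of $\bar\partial\Psi=\mu\,\partial\Psi$. Then $\Psi-z$ is the Cauchy transform of $\bar\partial\Psi$, which is supported in $E$. Since $\|\mu\|_\infty\to0$, the Neumann series gives $\|\bar\partial\Psi\|_p\leq2\|\mu\|_p$ (see \cite[Chapter 5]{AIM}).

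A disc of radius $\rho$ meets $E$ in area $O(\rho\min(\rho,\delta))$. Summing over dyadic annuli gives $\int_E|w-z|^{-p'}dA(w)=O(\delta^{2-p'})$. By H\"older's inequality,
\[ |\Psi(z)-z|=O\big(N^{-1/3}\delta^{1/4}\delta^{1/2}\big)=O(1/N). \]

Hence $H:=\Phi\circ\Psi^{-1}$ is conformal outside discs $|z-v|\leq\rho$, with $\rho\asymp1/N$. Normalize $H(z)=z+O(1/z)$ at infinity. By Koebe's theorem, $H$ is bounded on bounded sets, uniformly in $N$. It is conformal on annuli $2\rho<|z-v|<\rho_0$ with $\rho_0$ fixed. So by Gr\"otzsch's modulus estimate, the image of $|z-v|\leq2\rho$ has diameter $O(\rho)$. If $|z-v|\geq3\rho$ for all $v$, Cauchy's formula gives
\[ H(z)-z=\sum_v\frac1{2\pi i}\int_{|w-v|=2\rho}\frac{H(w)-H(v)}{z-w}\,dw=O(\rho). \]
The same bound holds in each disc $|z-v|<3\rho$, because its image is enclosed by the image of its boundary.
\end{proof}

\begin{prop}\label{upperC}
We have $\limsup_{n\to\infty} nE_n(G,\Gamma)/\log n\leq L/2\pi$.
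\end{prop}

\begin{proof}
Fix $\eta>0$. Constants below may depend on $\eta$, $G$, $\Gamma$ and the maps $\phi_F$, but not on the large parameter $N$.

\emph{Step 1: data on $G$.} Let $s$ denote arclength along the edges, measured from the vertex when we are near one. Choose a smooth function $\omega\geq1$ on $G\setminus V(G)$ which equals $s^{-1/2}$ near the vertices and satisfies $\int_G\omega\,ds\leq L+\eta$.

As $\theta_0$ varies, $(p_++p_-e^{i\theta_0})/(1+e^{i\theta_0})$ traces the perpendicular bisector of $p_+$ and $p_-$. So we can fix $\theta_0$ for which this point, call it $w_0$, lies on $\Gamma$. For each edge $e$ choose $N_e=N+O(1)$ with $N_e\int_e\omega\,ds\in2\pi\mathbb{Z}$. Then there is a continuous $\Theta:G\to\R/2\pi\mathbb{Z}$ which equals $\theta_0$ at the vertices and increases at rate $N_e\omega$ along each oriented edge.

On each edge put $a_\pm:=\phi_{F_\pm}$, except that near the vertices we put
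\[ a_\pm:=\phi_{F_\pm}+\chi(Ns/M)(p_\pm-\phi_{F_\pm}). \]
The constant $M$ is chosen below. The map
\begin{equation}\label{onG}
g:=\frac{a_++a_-e^{i\Theta}}{1+e^{i\Theta}}=\frac{a_-+a_+e^{-i\Theta}}{1+e^{-i\Theta}}
\end{equation}
is continuous from $G$ to $\Chat$, and sends every vertex to $w_0$.

\emph{Step 2: data on a face.} Let $F$ be a face of sign $\pm$, and $\sigma=\sigma(\zeta):\overline{\D}\to\overline F$ a Riemann map. Write $\|\sigma'\|$ for its derivative measured in the spherical metric. Set
\[ \psi:=\phi_F\circ\sigma,\qquad a:=a_\pm\circ\sigma,\qquad b:=a_\mp\circ\sigma, \]
\[ q_0:=(\pm\Theta\circ\sigma)'=N_e\,(\omega\circ\sigma)\|\sigma'\|. \]
Away from the preimages of the vertices, $a$, $b$ and $q_0/N$ have bounded derivatives of each order, and $q_0\asymp N$.

Consider a vertex $v=\sigma(0)$, translating $\zeta$ as needed, where $F$ has angle $\pi\alpha\in(0,2\pi)$. By Warschawski's theorem on corners \cite[Theorem 3.9]{Po},
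\[ |\sigma(\zeta)-v|\asymp|\zeta|^\alpha,\qquad|\sigma'(\zeta)|\asymp|\zeta|^{\alpha-1}\qquad\text{near }0. \]
For small real $x\neq0$, reflection in the edge extends $\sigma$ and $s\circ\sigma$ holomorphically to $|\zeta-x|<|x|$. There $\sigma-v$ and $s\circ\sigma$ are $O(|x|^\alpha)$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
|\sigma^{(j)}|+|(s\circ\sigma)^{(j)}|=O(|x|^{\alpha-j})\quad\text{on }|\zeta-x|\leq|x|/2,\quad j\geq1.
\end{equation}
Inverting $s\circ\sigma$ gives $d^j\phi_F/ds^j=O(s^{-j})$, and this holds for every face. Consequently, for $j=1,2$,
\begin{equation}\label{near}
q_0\asymp N|x|^{\alpha/2-1},\quad q_0^{(j)}=O(q_0|x|^{-j}),\quad|a^{(j)}|+|b^{(j)}|=O(|x|^{-j}).
\end{equation}

Let $h:=N^{-1/\alpha}$. Then $s(\sigma(\pm2h))\asymp1/N$. Choose $M$ so large that $a$ and $b$ are constant on $[-2h,2h]$, at every corner of every face. We remove the singularity of $q_0$ by setting, on $[-h,h]$,
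\[ q:=\Big(1-\chi\big(\tfrac{4|x|}h\big)\Big)q_0+\frac{N^{1/2}}h\Big(c\,\chi\big(\tfrac{4|x|}h\big)+c_1\beta\big(\tfrac xh\big)+c_2\beta\big(-\tfrac xh\big)\Big). \]
Here $\beta\geq0$ is a fixed bump function supported in $(0,1)$, and $c>0$ is a small constant. The mass cut from $q_0$ on each side of $0$ is $\asymp N^{1/2}$. So there are bounded $c_1,c_2\geq0$ for which $q$ and $q_0$ have equal integrals over $[0,h]$ and over $[-h,0]$. On $[-h,h]$ we then have $q\asymp N^{1/2}/h$ and $q^{(j)}=O(qh^{-j})$. Do this at each corner, and put $q:=q_0$ elsewhere.

Near a corner, $q\cdot\max(|x|,h)$ is at least a constant times $N^{1/2}$. With \eqref{near}, this gives \eqref{h1} and \eqref{h2}. Condition \eqref{h3} follows from Lemma \ref{nocoin}.

The relation $\int_0^{\tau(x)}q_0=\int_0^xq$ defines a homeomorphism $\tau$ of $[-h,h]$. Extend these to a homeomorphism $\tau$ of $\overline{\D}$ which is the identity outside the half-discs $|\zeta|\leq2h$. Then $\theta:=\pm\Theta\circ\sigma\circ\tau$ has derivative $q$, while $a\circ\tau=a$ and $b\circ\tau=b$. Let $g_F$ be the map given by Proposition \ref{disc}, and define
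\[ g:=g_F\circ(\sigma\circ\tau)^{-1}\quad\text{on }\overline F. \]

\emph{Step 3: the rational map.} By Proposition \ref{disc}(1), these definitions agree with \eqref{onG} on $G$. So $g:\Chat\to\Chat$ is continuous. Near an interior point of an edge, $g$ is an orientation-preserving embedding on each closed side. The two images lie on opposite sides of the image of the edge, so $g$ is a local homeomorphism there. Near a vertex, $g$ is injective on each closed corner.

By Lemma \ref{stoilow}, $g=r\circ\Phi$ with $r$ rational and $\Phi$ a homeomorphism. The critical points of $g$ are the points $\sigma\circ\tau(\zeta_j)$ and possibly the vertices, where the local degree is bounded. Hence $\CV(r)\subset\Gamma$. Each edge borders two faces, so the Riemann--Hurwitz formula gives
\begin{equation}\label{degree}
\deg r=(1+o(1))\frac N{2\pi}\int_G\omega\,ds\leq(1+o(1))\frac{N(L+\eta)}{2\pi}.
\end{equation}

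\emph{Step 4: the error.} Let $\lambda\in\{1,2\}$, let $x$ be real, and suppose $|\zeta-x|\leq(\lambda T(x)+O(1))/q(x)$. We claim that, uniformly,
\begin{equation}\label{width}
\dist\big(\sigma\circ\tau(\zeta),\sigma\circ\tau(x)\big)\leq(\lambda+o(1))\frac{\log N}N.
\end{equation}
If $|x|\leq3h$ at some corner, then $|\zeta-x|=o(h)$, and both points are within $O(1/N)$ of the vertex. Otherwise $\tau$ fixes $x$ and $\zeta$, and $|\zeta-x|$ is $o(1)$ times the distance from $x$ to the nearest corner. By \eqref{cauchy}, the left side of \eqref{width} is then at most
\[ (1+o(1))\|\sigma'(x)\|\,|\zeta-x|\leq(1+o(1))\frac{\lambda T(x)+O(1)}{N\omega},\qquad\omega=\omega(\sigma(x)). \]
Since $\|\sigma'(x)\|$ is at most a constant times a power of $\omega$, we have $T(x)\leq\log N+O(\omega)$. As $\omega\geq1$, the claim follows.

By \eqref{width} with $\lambda=1$ and Proposition \ref{disc}(3), there is $\eps_N=(1+o(1))\log N/N$ such that
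\[ g^{-1}(\Gamma)\subset\Nb_{\eps_N}(G)\quad\text{and}\quad G\subset\Nb_{\eps_N}(\CP(g)). \]
The set where $\tau\neq\mathrm{id}$ and the excluded set in Proposition \ref{disc}(4) both correspond to points within $O(1/N)$ of $V(G)$. Elsewhere $g$ is continuous and piecewise smooth, with $\mu_g=O(N^{-1/3})$. By \eqref{width} with $\lambda=2$, it is holomorphic outside an $O(\log N/N)$-neighborhood of $G$. So by Lemma \ref{displace} we may assume $|\Phi(z)-z|=O(1/N)$.

Since $\CP(r)\subset r^{-1}(\Gamma)$, it follows that $r$ satisfies \eqref{approx} with $\eps=(1+o(1))\log N/N$. Given a large $n$, take $N=2\pi n/(L+2\eta)$. Then $\deg r\leq n$ by \eqref{degree}, and letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{C}: The Lower Bound}

\begin{notation}
Fix $c>0$. Suppose that, for infinitely many $n$, there are rational maps $r_n$ with
\[ \deg r_n\leq n,\qquad\CV(r_n)\subset\Gamma,\qquad d_H(G,r_n^{-1}(\Gamma))<\eps_n:=\frac{c\log n}n. \]
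We pass to subsequences freely. The second condition in \eqref{approx} will not be needed.
\end{notation}

We first describe the limits of $r_n$ on a face $F$ of $G$. There are faces $F_n$ of $r_n^{-1}(\Gamma)$ converging to $F$ in the sense of Carath\'eodory, and $r_n$ maps $F_n$ conformally onto a side of $\Gamma$. It has at most one pole in $F_n$. We may assume that this pole is always absent or converges to a point $p_F$. Choose a finite point $z_F\in F$ other than $p_F$, and put $\lambda_{F,n}:=|r_n'(z_F)|$.

By Koebe's theorems, we may assume that $(r_n-r_n(z_F))/\lambda_{F,n}$ converges on $F$ to a univalent meromorphic map. We may also assume that the curves $(\Gamma-r_n(z_F))/\lambda_{F,n}$ converge. Their limit is a similar copy of $\Gamma$, a line, or a point. By the kernel theorem, the limit map sends $F$ onto a complementary component of this set. A point is impossible, since $F$ is not conformally equivalent to $\C$.

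Now let $e$ be an open edge with faces $F_\pm$. Define
\[ \lambda_n:=\max\big(\lambda_{F_+,n},\,\lambda_{F_-,n},\,|r_n(z_{F_+})-r_n(z_{F_-})|\big),\qquad f_n:=\frac{r_n-r_n(z_{F_+})}{\lambda_n}. \]
We may assume that $f_n$ converges on $F_\pm$ to a map $\varphi_\pm$. Each $\varphi_\pm$ is a finite constant, or a conformal map onto a side of the limit $\Gamma_\infty$ of the curves $(\Gamma-r_n(z_{F_+}))/\lambda_n$. In the latter case $\Gamma_\infty$ is a M\"obius image of $\Gamma$ or of a circle. Either way, $\varphi_\pm$ extends meromorphically across $e$.

\begin{definition}
We call $e$ a \emph{jump edge} if $\varphi_+\not\equiv\varphi_-$ on $e$. In that case $\varphi_+=\varphi_-$ only on a discrete subset of $e$.
\end{definition}

\begin{lem}\label{jump}
Every non-symmetric edge is a jump edge. If there are no jump edges, then $G$ is $\Gamma$-exceptional.
\end{lem}

\begin{proof}
Suppose $\varphi_+\equiv\varphi_-$ on $e$. If both maps were constant, they would differ by a number of modulus one, by the choice of $\lambda_n$. So neither is constant, and $\lambda_{F_+,n}\asymp\lambda_{F_-,n}\asymp\lambda_n$. The two maps preserve orientation, so their images are opposite sides of $\Gamma_\infty$.

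Let $\rho$ be the Schwarz reflection in $\Gamma_\infty$. Near an endpoint of $e$, the map $\varphi_-^{-1}\circ\rho\circ\varphi_+$ is anticonformal on $F_+$ and continuous up to the boundary. It sends $\partial F_+$ to $\partial F_-$ and fixes $e$ pointwise. It is therefore the Schwarz reflection in $e$, and $e$ is symmetric.

If there are no jump edges, then the normalizations belonging to adjacent faces differ by affine maps lying in a compact subset of the affine group. The dual graph is connected, so a single normalization of $r_n$ converges on every face to a conformal map onto a side of one curve $\Gamma_\infty$. These limits agree on the edges. They define a continuous map $R:\Chat\to\Chat$ which is meromorphic off $G$, and hence rational. We have $G=R^{-1}(\Gamma_\infty)$ and $\CP(R)\subset G$, so $G$ is $\Gamma$-exceptional.
\end{proof}

\begin{notation}\label{box}
Let $\gamma$ parametrize a jump edge by arclength. Let $I$ be a compact interval such that $\gamma(I)$ contains no vertex, no point $p_F$, and no point where $\varphi_+=\varphi_-$. Extend $\gamma$ conformally to a closed rectangle $Q=\{s+it:s\in I^*,\ |t|\leq t_0\}$, where $I$ lies in the interior of $I^*$. We take $Q$ so close to $I$ that $\gamma(Q)\subset\C$ misses the points $p_F$ and meets $G$ only in $\gamma(I^*)$. Fix $0<\eta<1/4$, and put
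\[ h_n:=f_n\circ\gamma,\qquad u_n:=\log|h_n'|,\qquad\delta:=(1+2\eta)\eps_n. \]
\end{notation}

The mean-square bound in the next proof is a local form of a standard estimate for Bloch functions, familiar from Makarov's work (see \cite[Chapter 8]{Po}).

\begin{lem}\label{cross}
For all $s\in I$ outside a set of measure $o(1)$,
\begin{equation}\label{updown}
u_n(s\pm i\delta)\leq\eta\log n\quad\text{and}\quad\sup_{|t|\leq\delta}u_n(s+it)\geq(1-\eta)\log n.
\end{equation}
Moreover, $\int_{Q'}u_n^+\,dA=O(\log^2n)$ for each compact $Q'$ in the interior of $Q$.
\end{lem}

\begin{proof}
We have $\dist(\gamma(s+it),G)\sim|t|$ as $t\to0$, uniformly in $s$. So for large $n$, the map $h_n$ is holomorphic and univalent on each of the two parts of $Q$ where $\tau:=|t|-(1+\eta)\eps_n$ is positive. We treat the upper part; the lower one is the same.

Fix $\zeta_0\in I+it_0/2$. Then $u_n(\zeta_0)$ is bounded above. By Koebe's distortion theorem, the harmonic function $\beta:=u_n-u_n(\zeta_0)$ satisfies
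\begin{equation}\label{bloch}
|\nabla\beta|=O(1/\tau),\qquad|\beta|=O(1+|\log\tau|),
\end{equation}
as long as we stay a fixed distance from $\partial Q$. Let $\varrho\geq0$ be smooth, equal to $1$ on $I$, and supported in the interior of $I^*$. The function $m(t):=\int\varrho(s)\beta(s+it)^2ds$ satisfies
\[ m''=2\int\varrho|\nabla\beta|^2ds-\int\varrho''\beta^2ds=O(\tau^{-2}), \]
and $m$, $m'$ are bounded at $t_0/2$. Integrating twice gives $m(\delta)=O(\log n)$. Chebyshev's inequality now gives the first half of \eqref{updown}.

By univalence, the image of the upper part has bounded spherical area. So the Cauchy--Schwarz inequality gives
\[ \int_I\dist\big(h_n(s+i\delta),h_n(s+it)\big)\,ds=O(\sqrt t)\qquad\text{for }\delta<t<t_0. \]
Let $n\to\infty$ and then $t\to0$. We find that $h_n(s\pm i\delta)\to\varphi_\pm(\gamma(s))$ in measure on $I$. Hence $|h_n(s+i\delta)-h_n(s-i\delta)|\geq c_1$ for a constant $c_1>0$, outside a set of measure $o(1)$. For such $s$, we have $|h_n'|\geq c_1/(2\delta)$ somewhere on the vertical segment. This gives the second half of \eqref{updown}.

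On $Q'\cap\{|t|\geq\delta\}$ we have $u_n^+=O(\log n)$, by \eqref{bloch}. For the remaining strip, note that the rational function $f_n'$ has at most $2n$ zeros and at most $2n$ poles. They stay a fixed distance from $z_{F_+}$, and $|f_n'(z_{F_+})|\leq1$. Factoring $f_n'(z)/f_n'(z_{F_+})$, we obtain
\[ \log^+|f_n'(z)|\leq O(n)+\sum_p\log\Big(1+\frac{C}{|z-p|}\Big)\qquad\text{on }\gamma(Q), \]
where $p$ runs over the finite poles of $f_n'$, with multiplicity. The integral of the right side over a set of area $O(\delta)$ is $O(n\delta\log(1/\delta))=O(\log^2n)$.
\end{proof}

\begin{prop}\label{lowerC}
The total length of the jump edges is at most $2\pi c$.
\end{prop}

\begin{proof}
In the setting of Notation \ref{box}, let $\nu$ be the number of poles of $r_n$ in $\gamma(Q)$. Put $\Lambda:=(1-2\eta)\log n$ and
\[ S:=\{s+it:\ s\in I,\ |t|\leq\delta,\ \eta\log n<u_n<(1-\eta)\log n\}. \]
On a vertical segment satisfying \eqref{updown}, the variation of $u_n$ within $S$ is at least $2\Lambda$. The segment has length $2\delta$, so the Cauchy--Schwarz inequality gives
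\begin{equation}\label{energy1}
\int_S|\nabla u_n|^2dA\geq(|I|-o(1))\frac{2\Lambda^2}\delta.
\end{equation}

For a bound in the other direction, fix a smooth function $0\leq\varrho\leq1$ which is supported in the interior of $Q$ and equals $1$ near $I$. Let $P(w)$ be the sum of $\varrho$ over the solutions of $h_n'=w$, with multiplicity. Then $P(\infty)\leq2\nu$, and Green's formula gives
\[ P(w)=P(\infty)+\frac1{2\pi}\int\log|h_n'-w|\,\Delta\varrho\,dA. \]
The mean of $\log|h_n'-w|$ over $|w|=e^\ell$ is $\ell+(u_n-\ell)^+$. So for $\ell\geq0$, Lemma \ref{cross} gives
\[ \int_0^{2\pi}P(e^{\ell+i\vartheta})\,d\vartheta\leq4\pi\nu+O(\log^2n). \]
Since $|\nabla u_n|^2$ is the Jacobian of $\log h_n'$, a change of variables yields
\begin{equation}\label{energy2}
\int_S|\nabla u_n|^2dA\leq\int_{\eta\log n}^{(1-\eta)\log n}\!\!\int_0^{2\pi}P(e^{\ell+i\vartheta})\,d\vartheta\,d\ell\leq\Lambda\big(4\pi\nu+O(\log^2n)\big).
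\end{equation}
Comparing \eqref{energy1} and \eqref{energy2}, we get
\[ \frac\nu n\geq\frac{1-2\eta}{1+2\eta}\cdot\frac{|I|}{2\pi c}-o(1). \]

Finitely many arcs $\gamma(I)$ with disjoint sets $\gamma(Q)$ cover all but length $\eta$ of the jump edges. The corresponding numbers $\nu$ add up to at most $n$. Sum the last inequality, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The upper bound in \eqref{rate} is Proposition \ref{upperC}. The argument of this section applies to every $c$ larger than the lower limit in \eqref{rate}. By Lemma \ref{jump} and Proposition \ref{lowerC}, we have $2\pi c\geq L_*$. If $G$ is not $\Gamma$-exceptional, they also show that $2\pi c$ is at least the length of the shortest edge.

Finally, suppose that $G=R^{-1}(\Gamma')$ is $\Gamma$-exceptional. Counting faces gives $\deg R=d$. If $\Gamma'=\Gamma$, there is nothing more to prove. If $\Gamma'$ is a circle, magnifying $\Gamma$ at a point gives M\"obius maps $M_j$ with $M_j(\Gamma)\to\Gamma'$. Choose diffeomorphisms $\psi_j\to\mathrm{id}$ in $C^1$ which carry $\CV(R)$ into $M_j(\Gamma)$. By the measurable Riemann mapping theorem, $\psi_j\circ R=R_j\circ\phi_j$, with $R_j$ rational of degree $d$ and $\phi_j\to\mathrm{id}$ uniformly. The maps $M_j^{-1}\circ R_j$ have their critical values on $\Gamma$, and their critical points tend to $V(G)$. By Lemma \ref{limit}, their nets tend to $G$. Hence $E_d(G,\Gamma)=0$.
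\end{proof}

\appendix
\section{}

We recall the two standard facts used above.

\begin{lem}\label{curves}
A smooth parametrized Jordan curve is a $C^1$-limit of analytic Jordan curves which agree with it at any prescribed finite set of parameters. Every finite subset of a domain $U\subset\Chat$ lies on an analytic Jordan curve in $U$.
\end{lem}

\begin{proof}
Work in a M\"obius chart containing the curve. Approximate the parametrization in $C^1$ by trigonometric polynomials, and correct the finitely many values by trigonometric interpolation. The corrections tend to zero in $C^1$, and embeddings form a $C^1$-open set. For the second claim, move points of a small circle in $U$ to the given points by a diffeomorphism of $U$, and apply the first claim.
\end{proof}

\begin{lem}[Sto\"{\i}low factorization]\label{stoilow}
Let $g:\Chat\to\Chat$ be continuous with finite fibers, and an orientation-preserving local homeomorphism off a finite set $P$. Then $g=r\circ\Phi$, where $r$ is rational and $\Phi$ is an orientation-preserving homeomorphism.
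\end{lem}

\begin{proof}
Over $\Chat\setminus g(P)$ the map $g$ is a proper local homeomorphism, and hence a finite covering. Pull back the complex structure, fill in the punctures, and apply the uniformization theorem.
\end{proof}

\end{document}
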